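# Sparsifying sums of positive semidefinite matrices: a proof by swapping two elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Kothari, Liu and Meka proved that their *connectivity threshold* determines, up to logarithmic factors, how far sums of positive semidefinite matrices can be sparsified. We give a short proof. List the matrices in random order, and call one a *record* if its predecessors do not dominate $\alpha$ times it. Swapping two elements shows that each leverage score is at most $1/\alpha$ times the probability of being a record. The expected number of records is bounded by a harmonic sum, and standard sampling finishes the proof. The argument gives sharp constants in two places, and improves the bound for Cayley sparsifiers from $O(\varepsilon^{-2}\log^4|G|)$ to $O(\varepsilon^{-2}\log^3|G|)$ generators.

## 1. The theorem

Let $A_1,\dots,A_r$ be real positive semidefinite $n\times n$ matrices, and write $A_S=\sum_{i\in S}A_i$. An *$\varepsilon$-sparsifier* of $T\subseteq[r]$ is a vector $\mu\in\mathbb R_{\ge0}^T$ with
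$$(1-\varepsilon)A_T\preceq\sum_{i\in T}\mu_iA_i\preceq(1+\varepsilon)A_T .$$

Fix $0<\alpha\le1$. A set $S$ **covers** $i$ if $\alpha A_i\preceq A_S$. Enlarging $S$ preserves this property, and every set containing $i$ covers $i$. A set $S$ is **$\alpha$-minimal** if no $i\in S$ is covered by $S\setminus\{i\}$.

The *connectivity parameter* $N(\alpha)$ of [BKLM] is one more than the largest size of an $\alpha$-minimal subset of $[r]$. The *connectivity threshold* is $N^*_\varepsilon=N(\alpha_\varepsilon)$, where $\alpha_\varepsilon>0$ solves $\alpha_\varepsilon(1+\alpha_\varepsilon)=\frac{1-\varepsilon}{1+\varepsilon}$. One writes $N^*=N^*_{1/2}$. Let $H_t=1+\frac12+\dots+\frac1t\le 1+\ln t$.

**Theorem 1.** *Let $T\subseteq[r]$ with $d=\operatorname{rank}A_T\ge1$. Let $k(\alpha)$ be the largest size of an $\alpha$-minimal subset of $T$.*

**(a)** *For $0<\varepsilon<1$, a randomized polynomial-time algorithm finds an $\varepsilon$-sparsifier $\mu$ of $T$ with*
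$$|\operatorname{supp}\mu|\le\left\lceil\frac{4H_{|T|}\ln(4d)}{\varepsilon^2}\cdot\min_{0<\alpha\le1}\frac{k(\alpha)}{\alpha}\right\rceil .$$

**(b)** *For $0\le\varepsilon<1$, if $T$ is $\alpha$-minimal for some $0<\alpha\le\frac{1-\varepsilon}{1+\varepsilon}$, then every $\varepsilon$-sparsifier of $T$ has full support.*

If $A_T=0$, the zero vector is a sparsifier.

Theorem 1 contains the main theorem of [BKLM], their Theorem 1.5, and its general forms, their Theorems 3.4 and 3.5.

- **Upper bound.** Since $k(\alpha)<N(\alpha)$, part (a) gives $O(\varepsilon^{-2}\log n\log r\cdot\min_\alpha N(\alpha)/\alpha)$ terms. Taking $\alpha=\alpha_{1/2}$ gives $O(\varepsilon^{-2}N^*\log n\log r)$. Taking $\alpha=\alpha_\varepsilon$ gives the same bound with $N^*_\varepsilon$ when $\varepsilon\le0.99$.
- **Lower bound.** Since $\alpha_\varepsilon<\frac{1-\varepsilon}{1+\varepsilon}$, part (b) gives a set of size $N^*_\varepsilon-1$ that cannot be $\varepsilon$-sparsified. The finite family of $\alpha$-minimal sets stabilizes as $\alpha\downarrow0$, so one set of size $\lim_{\alpha\downarrow0}N(\alpha)-1$ works for all $\varepsilon<1$.

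### Previous work

Every sum of positive semidefinite matrices has a sparsifier with $O(n/\varepsilon^2)$ terms [BSS, dCHS]. The instance-specific bound is due to [BKLM], and theirs is the only proof of it that I know.

Sampling by leverage scores [SS] reduces the theorem to bounding the sum of those scores. That bound, Lemma 3.8 of [BKLM], is the crux. Its proof has five steps:

1. Fix a threshold $\eta$ and take the matrices whose score is at least $\eta$.
2. Choose an extremal vector for each of them.
3. Subsample them at rate $\alpha\eta/2$.
4. Apply Markov's inequality along each vector, and delete the failures to obtain a large $\alpha$-minimal set.
5. Integrate the resulting estimate over $\eta$, with a truncation near zero.

The concurrent work [HLMPZ] on Cayley graphs also uses thresholds, extremal vectors, extraction of a subfamily and integration.

### What is new

Lemma 2 replaces all five steps by one swap and one count. It has no thresholds, test vectors, tuned parameters or tail estimates. It uses only that the order $\preceq$ is preserved by sums and averages. It also improves the constant in the bound on the sum of scores from $4$ to the optimal $1$.

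The lower bound becomes a single eigenvalue comparison, and holds up to the optimal threshold $\frac{1-\varepsilon}{1+\varepsilon}$ in place of $\alpha_\varepsilon$.

The sampling step is standard, and I claim no novelty for it. Where [BKLM] cites the matrix Bernstein inequality and a scalar Chernoff bound, we need only the following basic case of the matrix Chernoff bound [AW, Tr].

**Fact.** *Let $X_1,\dots,X_m$ be independent random symmetric $d\times d$ matrices with $0\preceq X_t\preceq I$ and $\mathbb EX_t=pI$. For $0<\varepsilon<1$,*
$$\Pr\Big[\big\|\textstyle\sum_tX_t-mpI\big\|>\varepsilon mp\Big]\le2d\,e^{-\varepsilon^2mp/4}.$$

Here $\|\cdot\|$ is the operator norm. Section 2 is the whole proof of Theorem 1. For completeness, the appendix proves the Fact by calculus.

## 2. The proof

### Records

Fix $\alpha$, and put $T$ in uniformly random order. Call $i$ a **record** if the set of elements before $i$ does not cover $i$. Let $q_i$ be the probability that $i$ is a record.

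**Lemma 2.**

1. *For every $i\in T$, we have $\alpha A_i\preceq q_iA_T$.*
2. *The expected number of records satisfies $\sum_{i\in T}q_i\le k(\alpha)H_{|T|}$.*

*Proof.* (1) Let $F$ be the shortest initial segment of the order that covers $i$. It exists because $T$ covers $i$. If $j\in F$, the elements before $j$ do not cover $i$, and in particular do not include $i$. Swapping $i$ and $j$ therefore makes $i$ a record. The swap is a bijection on orders, so $\Pr[j\in F]\le q_i$ for every $j\in T$, including $j=i$. Hence
$$\alpha A_i\preceq\mathbb E A_F=\sum_{j\in T}\Pr[j\in F]\,A_j\preceq q_iA_T .$$

(2) In any $S\subseteq T$, the elements $i$ not covered by $S\setminus\{i\}$ form an $\alpha$-minimal set, so there are at most $k(\alpha)$ of them. Given the set $S$ of the first $t$ elements, the $t$-th element is uniform in $S$. It is thus a record with probability at most $k(\alpha)/t$. Sum over $t$. ∎

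### Proof of Theorem 1

Restrict the matrices $A_i$, $i\in T$, to the range of $A_T$, and multiply them on both sides by $A_T^{-1/2}$. This preserves all inequalities between their linear combinations, so we may assume $A_T=I_d$. The *leverage score* $\ell_i$ is the least number with $A_i\preceq\ell_iA_T$, which is now $\|A_i\|$. Put $\Lambda=\sum_{i\in T}\ell_i$.

**(a)** By Lemma 2, for every $\alpha\in(0,1]$,
$$\Lambda\le\frac{\mathbb E[\text{number of records}]}{\alpha}\le\frac{k(\alpha)H_{|T|}}{\alpha}. \tag{1}$$
Set
$$m=\lceil4\varepsilon^{-2}\Lambda\ln(4d)\rceil. \tag{2}$$
If $m\ge|T|$, output $\mu\equiv1$. Otherwise draw $m$ independent indices, choosing $i$ with probability $\ell_i/\Lambda$. Starting from $\mu=0$, add $\Lambda/(m\ell_i)$ to $\mu_i$ each time $i$ is drawn.

For a single draw, $X=A_i/\ell_i$ satisfies $0\preceq X\preceq I$ and $\mathbb EX=I/\Lambda$. Moreover $\sum_i\mu_iA_i=\frac\Lambda m\sum_tX_t$. By the Fact, $\mu$ is an $\varepsilon$-sparsifier with probability at least $1/2$. Its support always has size at most $m$.

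Computing the scores and checking the output are eigenvalue computations, so we can repeat until we succeed. The algorithm needs neither $\alpha$ nor $k(\alpha)$.

**(b)** Minimality says that $\alpha A_j\not\preceq I-A_j$ for every $j\in T$, that is, $\ell_j>\frac1{1+\alpha}$. A sparsifier satisfies $\mu_jA_j\preceq(1+\varepsilon)I$, so all its weights are less than $(1+\varepsilon)(1+\alpha)$. If some $\mu_i=0$, then
$$(1-\varepsilon)I\preceq\sum_{j\ne i}\mu_jA_j\preceq(1+\varepsilon)(1+\alpha)(I-A_i).$$
The least eigenvalue of $I-A_i$ is $1-\ell_i<\frac{\alpha}{1+\alpha}$. Thus $1-\varepsilon<(1+\varepsilon)\alpha$, a contradiction. ∎

## 3. By-products

Nothing in this section is needed for Theorem 1.

**Inequality (1) is sharp.** Let $A_i$ be the projection of $\mathbb R^r$ onto coordinates $i,\dots,r$, and let $T=[r]$. The matrices form a chain, so $k(1)=1$. Since $A_T=\operatorname{diag}(1,2,\dots,r)$, we have $\ell_i=1/i$ and $\Lambda=H_r$.

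**The threshold in (b) is sharp.** The matrices $\operatorname{diag}(1+\varepsilon,1-\varepsilon)$ and $\operatorname{diag}(1-\varepsilon,1+\varepsilon)$ form an $\alpha$-minimal pair for every $\alpha>\frac{1-\varepsilon}{1+\varepsilon}$. Yet $(2,0)$ is an $\varepsilon$-sparsifier.

**Cayley graphs.** The main application in [BKLM] is that every Cayley graph on a finite group $G$ has a Cayley sparsifier with $O(\varepsilon^{-2}\log^4|G|)$ generators. For weighted graphs their bound has a further factor, logarithmic in the ratio of the weights. Independently, [HLMPZ] obtained $O(\varepsilon^{-2}\log^5|G|)$ for polynomially bounded weights. For abelian groups, $O(\varepsilon^{-2}\log|G|)$ generators suffice [BKMT].

Counting records directly removes one logarithm from the general bound, and removes the dependence on the weights.

**Corollary 3.** *Let $0<\varepsilon<1$. Every undirected Cayley graph on a finite group $G$, with arbitrary positive weights on its generators, has an $\varepsilon$-sparsifier that is a weighted Cayley graph on $O(\varepsilon^{-2}\log^3|G|)$ of those generators.*

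*Proof.* Assume $|G|\ge2$ and put $h=\log_2|G|$. Let $R$ be the regular representation of $G$ by permutation matrices. The Laplacian of the graph is $\sum_gw_gL_g$, where $L_g=I-\frac12(R_g+R_g^{\mathsf T})$. We have $L_g=L_{g^{-1}}$ and $x^{\mathsf T}L_gx=\frac12\|R_gx-x\|^2$. The triangle and Cauchy–Schwarz inequalities give
$$L_{g_1\cdots g_b}\preceq b\,(L_{g_1}+\dots+L_{g_b}). \tag{3}$$

We claim that the family $\{w_gL_g\}$ has $\Lambda\le4h^2$. The quantity $\Lambda$ is continuous in the positive weights and is unchanged by a common scaling, so we may assume that the weights are integers. Replace $w_gL_g$ by $w_g$ copies of $L_g$. This also leaves $\Lambda$ unchanged.

We now use the subproduct pigeonhole argument of [BKLM, HLMPZ]. Scan the copies in any order, maintaining an initially empty list. Append $g$ if all subsequences of the extended list have distinct products. At most $h$ elements are appended.

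If $g$ is not appended, then $ug=v$ for two products $u,v$ of subsequences of the current list. So $g=u^{-1}v$ is a word of length at most $2h$, in which each listed element occurs at most twice, counting inverses. By (3), the current list covers $g$ with $\alpha=1/(4h)$.

Every order therefore has at most $h$ records, and the first inequality in (1) gives $\Lambda\le4h^2$. Sample as in the proof of (a). By (2), this keeps $O(\varepsilon^{-2}h^3)$ generators. Finally, average the resulting weights of $g$ and $g^{-1}$. This preserves the Laplacian and at most doubles the support. ∎

**Related ideas.** Lemma 2(2) is an instance of backwards analysis [Se]. A similar symmetry argument bounds leverage score estimates for rank-one matrices in [CLMMPS]. Lemma 2(1) can be viewed as a one-sided form of Wald's identity for sampling without replacement. Replacing "sample and delete" by a random order parallels the random-order proof of the Caro–Wei bound on independent sets [AS].

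## Appendix: proof of the Fact

This is the usual exponential moment argument. A standard second-derivative estimate takes the place of the Golden–Thompson inequality or Lieb's theorem.

Let $B$ be symmetric and $0\preceq X\preceq I$. Put $M=B+sX$ and $f(s)=\operatorname{tr}e^{M}$. We use the identity $\frac{d}{ds}e^M=\int_0^1e^{uM}Xe^{(1-u)M}\,du$, which gives $f'(s)=\operatorname{tr}(Xe^M)$. Work in an orthonormal eigenbasis of $M$, with eigenvalues $\lambda_a$. Convexity of the scalar exponential and $X^2\preceq X$ give
$$f''(s)=\sum_{a,b}X_{ab}^2\int_0^1e^{u\lambda_a+(1-u)\lambda_b}\,du\le\sum_{a,b}X_{ab}^2\,\frac{e^{\lambda_a}+e^{\lambda_b}}2=\operatorname{tr}(X^2e^M)\le f'(s).$$
So $z\mapsto f(\ln z)$ is concave, and lies below its tangent at $z=1$. That is, for every real $\theta$,
$$\operatorname{tr}e^{B+\theta X}\le\operatorname{tr}e^B+(e^\theta-1)\operatorname{tr}(Xe^B).$$

Let $S_t=X_1+\dots+X_t$. Apply this with $B=\theta S_{t-1}$ and $X=X_t$, and take expectations. For $|\theta|\le1$,
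$$\mathbb E\operatorname{tr}e^{\theta S_t}\le\big(1+p(e^\theta-1)\big)\,\mathbb E\operatorname{tr}e^{\theta S_{t-1}}\le e^{p(\theta+\theta^2)}\,\mathbb E\operatorname{tr}e^{\theta S_{t-1}}.$$
Hence $\mathbb E\operatorname{tr}e^{\theta(S_m-mpI)}\le d\,e^{mp\theta^2}$. If $\|S_m-mpI\|>\varepsilon mp$, this trace exceeds $e^{\varepsilon^2mp/2}$ for one of $\theta=\pm\varepsilon/2$. By Markov's inequality, each of these two events has probability at most $d\,e^{-\varepsilon^2mp/4}$. ∎
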